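\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm}
\usepackage{geometry}
\usepackage[runin]{abstract}
\usepackage{titlesec}

\titleformat{\section}[block]{\large\bfseries}{\thesection}{1.0em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{0.5em}{}
\numberwithin{equation}{subsection}

\newcommand{\PAR}[1]{\subsection{#1.}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\val}[2]{{[#1]}_{#2}}
\newcommand{\row}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Herbrand Skeletons and Post's Correspondence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{Abstract.}
\begin{abstract}
Voda and Komara proved that for no $n \geq 1$ can one decide whether a
quantifier-free matrix with identity has $n$ instances whose disjunction is
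valid. We give a short proof of their theorem which assumes only the
undecidability of Post's correspondence problem. That problem is expressed by
three implications, which are analysed by evaluating terms in three explicit
structures. For the step from one disjunct to $n$, earlier proofs take $n$
renamed copies of a formula and show that the copies do not interfere. Here
the pigeonhole principle suffices, and the resulting formulas have four
variables for every $n$.
\end{abstract}


\section{Introduction}\label{sc:intro}

Herbrand's theorem \cite{Her30} says that a formula
$\exists \bar x\,\phi(\bar x)$, with $\phi$ quantifier-free, is valid exactly
when some disjunction of instances
\[
\phi(\bar t_1) \vee \cdots \vee \phi(\bar t_n)
\]
is valid. In the problem of \emph{Herbrand skeletons of size $n$} the number
of disjuncts is prescribed and only the terms are sought. A theorem prover
meets this problem whenever it limits the number of copies of a formula.
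Without identity, unification decides it. With identity, Voda and Komara
\cite{VK95} proved it undecidable for every $n \geq 1$.

The case $n=1$ follows from the undecidability of simultaneous rigid
$E$-unification, which is due to Degtyarev and Voronkov. Their proof in
\cite{DV96} starts from Goldfarb's theorem on second-order unification
\cite{Gol81}. Plaisted \cite{Pla95} gave a proof from Post's correspondence
problem, and Veanes \cite{Vea97} refined his technique, known as
\emph{shifted pairing}.

We know of two proofs for all $n$. Voda and Komara start from Matiyasevich's
theorem and simulate addition and multiplication by identities. They then form
the conjunction of $n$ renamed copies of a formula, and construct a structure
which falsifies instances of all the copies at once. Gurevich and Veanes
\cite{GV99} replace the first half of this argument by their Shifted Pairing
Theorem, which encodes Turing machine computations by tree automata. They
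replace the second half by their Partisan Corroboration Theorem, which treats
renamed copies for a whole class of Horn formulas.

The proof below uses no arithmetic, no theory of automata or rewriting, and no
renamed copies. For $n=1$ it is a compact form of Plaisted's idea, from which
we take the use of Post's problem, of variable-free antecedents, and of a list
compared with its own shift. Producing the shift by two substitutions into one
list goes back to \cite{Gol81} and is also used in \cite{VK95,LV00}. We force a
term to be such a list in the manner of the formulas \textit{Num} and
\textit{Tab} of \cite{VK95}. The main change is in the passage to arbitrary
$n$. We combine our matrix with a familiar formula which needs $n$ disjuncts by
itself. Each disjunct then has a case of its own to cover, and can get no help
from the others. We know of no earlier use of that formula for this purpose.

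Sections \ref{sc:pc} and \ref{sc:sk} fix the notation and state the problem.
Section \ref{sc:sk1} gives the reduction for $n=1$, whose key lemma is proved
in Sect.~\ref{sc:sim}. Section \ref{sc:skn} proves the theorem for all $n$.


\section{Notation and Logical Background}\label{sc:pc}

\PAR{Language of predicate calculus}
We work in first-order logic with identity, with denumerably many function and
predicate symbols of each arity. As in \cite{VK95}, \emph{terms} have no
variables and \emph{formulas} have no free variables, while
\emph{semiformulas} may have them. The identity symbol is $\doteq$, and $s=t$
means that $s$ and $t$ are the same term. Validity is written $\models\phi$.
The \emph{size} of a term is the number of occurrences of symbols in it.

\PAR{Term structures}\label{par:term}
The structure $\T$ has the set of all terms as its domain. In it every function
symbol $f$ maps $\bar d$ to the term $f(\bar d)$, and all predicates are empty.
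Thus each term denotes itself.

Let $E$ be a conjunction of identities between terms, with pairwise distinct
left sides. We obtain $\T_E$ from $\T$ by changing one function value for each
identity $f(\bar d) \doteq t$ of $E$: the symbol $f$ now maps $\bar d$ to $t$.
Here $f$ may be a constant, with $\bar d$ empty. A term in which no left side
of $E$ occurs still denotes itself. Hence $\T_E \models E$, provided that no
left side occurs in any of the arguments $\bar d$ or right sides $t$.

\PAR{Post's correspondence problem}\label{par:post}
A \emph{Post system} $\Pi$ is a list $(u_1,v_1),\ldots,(u_r,v_r)$, $r \geq 1$,
of pairs of words over a finite alphabet. Post \cite{Pos46} proved that no
algorithm decides, given $\Pi$, whether
$u_{i_1}\cdots u_{i_m} = v_{i_1}\cdots v_{i_m}$ for some non-empty sequence of
indices.

We use the usual variant with a prescribed first pair. A \emph{match} of $\Pi$
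is a sequence of indices $i_1,\ldots,i_m$, of \emph{length} $m \geq 0$, such
that
\[
u_1u_{i_1}\cdots u_{i_m} = v_1v_{i_1}\cdots v_{i_m}\,.
\]
The existence of a match is undecidable too, since otherwise we could decide
Post's question by putting each of the $r$ pairs first in turn.


\section{Herbrand Skeletons}\label{sc:sk}

\PAR{Solvability of Herbrand skeletons}
An \emph{existential formula} is a formula $\psi$ of the form
$\exists\bar x\,\phi(\bar x)$ whose \emph{matrix} $\phi$ is quantifier-free.
Sequences of terms $\bar t_1,\ldots,\bar t_n$ \emph{solve the skeleton of
$\psi$ of size $n$} if
\[
\models \phi(\bar t_1) \vee \cdots \vee \phi(\bar t_n)\,.
\]
The terms may contain symbols which do not occur in $\psi$. The predicate
$\Sk_n(\psi)$ holds iff $\psi$ is an existential formula for which such a
solution exists.

\PAR{Example}\label{par:ex}
Let $c_1,\ldots,c_n$ be distinct constants. A standard example of a formula
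which needs $n$ disjuncts is
\[
\exists w\,\bigl(p(c_1) \vee \cdots \vee p(c_n) \to p(w)\bigr)
\]
(for $n=2$ see \cite[Par.~3.4]{VK95}). Its skeleton of size $n$ is solved by
$c_1,\ldots,c_n$. No $c_i$ can be left out of a solution, as we see by making
$p$ true in $\T$ of $c_i$ alone.


\section{Non-recursiveness of $\Sk_1(\psi)$}\label{sc:sk1}

\PAR{The semiformula of a Post system}\label{par:phi}
Fix a Post system $\Pi$. We treat its letters as unary function symbols. For a
word $U=g_1\cdots g_j$ and a term $t$ we write $Ut$ for
$g_1(\cdots g_j(t)\cdots)$, so that $U(Vt)=(UV)t$. Take a ternary function
symbol $h$ and distinct constants $e,k,a_1,b_1,\ldots,a_r,b_r$.

Let $E_0$, $E_1$, $E_2$ be the conjunctions of the following identities, where
$g$ ranges over the letters and $1 \leq i \leq r$:
\begin{align*}
E_0:\quad & g(a_i) \doteq a_i, \quad g(b_i) \doteq b_i, \quad
            h(a_i,b_i,k) \doteq k, \quad
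            g(e) \doteq e, \quad h(e,e,e) \doteq e, \\
E_1:\quad & a_i \doteq e, \quad b_i \doteq e, \quad k \doteq e, \\
E_2:\quad & a_i \doteq u_ie, \quad b_i \doteq v_ie, \quad
            k \doteq h(u_1e,v_1e,e).
\end{align*}
From now on $\phi(x,y,z)$ is the semiformula
\begin{equation}\label{eq:phi}
(E_0 \to x \doteq k \wedge y \doteq e) \;\wedge\;
(E_1 \to x \doteq y) \;\wedge\;
(E_2 \to x \doteq h(z,z,y))\,.
\end{equation}
For $l=0,1,2$ put $\M_l=\T_{E_l}$. Each $E_l$ meets the conditions of
Par.~\ref{par:term}, and so $\M_l \models E_l$. The next lemma, proved in
Sect.~\ref{sc:sim}, contains all that we need to know about $\phi$.

\PAR{Lemma}\label{cl:sim}
{\itshape
{\rm (a)} If $\Pi$ has a match, then $\models \phi(t,t',s)$ for some terms
$t,t',s$.

\noindent
{\rm (b)} If $\phi(t,t',s)$ holds in $\M_0$, $\M_1$, and $\M_2$, then $\Pi$ has
a match, of length less than the size of $t$.
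}

\PAR{Theorem}
{\itshape No algorithm decides $\Sk_1(\psi)$.}

\begin{proof}
The semiformula $\phi$ is computable from $\Pi$. By Lemma~\ref{cl:sim}, $\Pi$
has a match iff $\Sk_1(\exists x\exists y\exists z\,\phi)$. Now use
Par.~\ref{par:post}.
\end{proof}


\section{Simulation of Post Systems}\label{sc:sim}

A match will be recorded as a list of pairs of partial products. In each pair
the constants $a_i,b_i$ say which words are to be appended next. The identities
$E_1$ erase these constants, whereas $E_2$ carry out the appending. For a
correct record the two resulting lists differ by a shift of one place.

\PAR{Tables and plain terms}\label{par:tab}
We write $h(s,s',t)$ also as $\row{s}{s'}:t$, associating to the right, and
regard it as the list $t$ with the \emph{row} $\row{s}{s'}$ put in front. A
\emph{table with indices} $i_1,\ldots,i_m$, where $m \geq 0$, is a term
\begin{equation}\label{eq:tab}
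\row{U_ma_{i_m}}{V_mb_{i_m}} : \cdots : \row{U_1a_{i_1}}{V_1b_{i_1}} : k
\end{equation}
with arbitrary words $U_j,V_j$. A term is \emph{plain} if it is built from $e$
by the letters and $h$.

Write $\val{t}{l}$ for the value of the term $t$ in $\M_l$. For $l=1,2$ this
value is obtained from $t$ by replacing the constants $a_i,b_i,k$ with their
right sides in $E_l$. In particular, $\val{t}{1}=\val{t}{2}=t$ for plain $t$.

\PAR{Lemma}\label{cl:shape}
{\itshape
If $\val{t}{0}=k$, then $t$ is a table. If $\val{t}{0}=e$, then $t$ is plain.
}

\begin{proof}
In $\M_0$ every constant denotes itself. A compound term $f(t_1,\ldots,t_j)$
denotes a constant $d$ only if
$f(\val{t_1}{0},\ldots,\val{t_j}{0}) \doteq d$ is one of the identities of
$E_0$. By induction on terms, therefore, a term denoting $a_i$ has the form
$Ua_i$, a term denoting $b_i$ has the form $Vb_i$, and a term denoting $e$ is
plain. A term denoting $k$ is thus either $k$, or $h(Ua_i,Vb_i,t')$ with $t'$
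denoting $k$. By induction again, it is a table.
\end{proof}

\PAR{Lemma}\label{cl:shift}
{\itshape
The sequence $i_1,\ldots,i_m$ is a match iff there are a table $t$ with these
indices and a term $s$ such that $\val{t}{2} = h(s,s,\val{t}{1})$.
}

\begin{proof}
For the table $t$ of (\ref{eq:tab}) both sides are lists of $m+1$ rows:
\begin{align*}
\val{t}{2} &= \row{U_mu_{i_m}e}{V_mv_{i_m}e} : \cdots :
   \row{U_1u_{i_1}e}{V_1v_{i_1}e} : \row{u_1e}{v_1e} : e\,, \\
h(s,s,\val{t}{1}) &= \row{s}{s} : \row{U_me}{V_me} : \cdots :
   \row{U_1e}{V_1e} : e\,.
\end{align*}
Comparing them from the right, we see that the last $m$ rows agree iff
\[
U_j = u_1u_{i_1}\cdots u_{i_{j-1}} \quad\text{and}\quad
V_j = v_1v_{i_1}\cdots v_{i_{j-1}} \qquad (1 \leq j \leq m)\,.
\]
For these words the first rows agree iff
$u_1u_{i_1}\cdots u_{i_m}e = s = v_1v_{i_1}\cdots v_{i_m}e$. Such an $s$ exists
iff $i_1,\ldots,i_m$ is a match.
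\end{proof}

\PAR{Proof of Lemma~\ref{cl:sim}(a)}
Given a match, take $t$ and $s$ from Lemma~\ref{cl:shift}, and let $t'$ be the
plain term $\val{t}{1}$. We only have to replace equals by equals. Applied from
the inside out, the identities $E_0$ reduce the table $t$ to $k$ and the plain
term $t'$ to $e$. The identities $E_1$ turn $t$ into $\val{t}{1}=t'$. The
identities $E_2$ turn $t$ into $\val{t}{2}=h(s,s,t')$. So all three conjuncts
of $\phi(t,t',s)$ are valid. \qed

\PAR{Proof of Lemma~\ref{cl:sim}(b)}\label{par:sound}
Since $\M_l \models E_l$, the three conjuncts of $\phi(t,t',s)$, read in
$\M_0$, $\M_1$, and $\M_2$ respectively, give
\[
\val{t}{0}=k \ \text{ and }\ \val{t'}{0}=e, \qquad
\val{t}{1}=\val{t'}{1}, \qquad
\val{t}{2}=h(\val{s}{2},\val{s}{2},\val{t'}{2})\,.
\]
By Lemma~\ref{cl:shape}, $t$ is a table and $t'$ is plain. Hence
$\val{t'}{2}=\val{t'}{1}=\val{t}{1}$, and so
$\val{t}{2}=h(\val{s}{2},\val{s}{2},\val{t}{1})$. By Lemma~\ref{cl:shift} the
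indices of $t$ form a match. Its length is the number of rows of $t$, which is
less than the size of $t$. \qed


\section{Non-recursiveness of $\Sk_n(\psi)$}\label{sc:skn}

The obstacle for $n>1$ is that a disjunction of instances can be valid when no
single instance is (see \cite[Par.~6.1]{VK95}). We remove it with the formula
of Example~\ref{par:ex}.

\PAR{The formulas $\psi_n$}
Fix $n \geq 1$, a unary predicate symbol $p$, and distinct new constants
$c_1,\ldots,c_n$. Let $\theta(w,x,y,z)$ be the semiformula
\begin{equation}\label{eq:theta}
\bigl(p(c_1) \vee \cdots \vee p(c_n)\bigr) \to
\bigl(p(w) \wedge \phi(x,y,z)\bigr)\,,
\end{equation}
and let $\psi_n$ be the existential formula
$\exists w\exists x\exists y\exists z\,\theta$.

\PAR{Main lemma}\label{cl:main}
{\itshape
If\/ $\models \theta(d_1,\bar t_1) \vee \cdots \vee \theta(d_n,\bar t_n)$,
then $\phi(\bar t_1)$ holds in every structure in which $c_1,\ldots,c_n$ have
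pairwise distinct values.
}

\begin{proof}
For a given $i$, make $p$ true in $\T$ of $c_i$ alone. The antecedent of
(\ref{eq:theta}) then holds, so some $p(d_j)$ holds, and this means that
$d_j=c_i$. Thus all $n$ constants $c_i$ are among the $n$ terms $d_j$. It
follows that $d_1,\ldots,d_n$ is a permutation of $c_1,\ldots,c_n$.

Now take a structure in which these constants have distinct values, and
reinterpret $p$ to be true of the value of $d_1$ alone. This does not affect
$\phi(\bar t_1)$, which does not contain $p$. The antecedent of
(\ref{eq:theta}) is true, and $p(d_j)$ is false for $j>1$. So all disjuncts
other than the first are false. The first is therefore true, and it yields
$\phi(\bar t_1)$.
\end{proof}

\PAR{Main theorem}\label{cl:thm}
{\itshape
For every $n \geq 1$, no algorithm decides $\Sk_n(\psi)$.
}

\begin{proof}
The formula $\psi_n$ is computable from $\Pi$. By Par.~\ref{par:post} it
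suffices to show that
\[
\text{$\Pi$ has a match} \quad\text{iff}\quad \Sk_n(\psi_n)\,.
\]

($\Rightarrow$): Lemma~\ref{cl:sim}(a) gives terms $\bar t$ with
$\models\phi(\bar t)$. Then
$\models \theta(c_1,\bar t) \vee \cdots \vee \theta(c_n,\bar t)$: if some
$p(c_j)$ is true, so is the $j$-th disjunct, and otherwise the antecedent of
(\ref{eq:theta}) is false.

($\Leftarrow$): Let
$\models \theta(d_1,\bar t_1) \vee \cdots \vee \theta(d_n,\bar t_n)$. The
constants $c_1,\ldots,c_n$ denote themselves in $\M_0$, $\M_1$, and $\M_2$. By
the Main lemma, $\phi(\bar t_1)$ holds in all three structures. By
Lemma~\ref{cl:sim}(b), $\Pi$ has a match.
\end{proof}

\PAR{Discussion}
Theorem~\ref{cl:thm} is the Main theorem 6.7 of \cite{VK95}. Three further
facts obtained in that paper also follow from our reduction.

\emph{(i) For no $n$ is there a recursive bound on the size of solutions.}
Suppose that $F$ is recursive and that, whenever $\Sk_n(\psi)$ holds, some
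solution consists of terms of size at most $F(\psi)$. By the last proof and
Lemma~\ref{cl:sim}(b), a system $\Pi$ with a match would have one of length
less than $F(\psi_n)$. A finite search would then decide whether $\Pi$ has a
match.

\emph{(ii) Every recursively enumerable predicate is many-one reducible to
$\Sk_n$.}
From a Turing machine and an input one can compute a Post system which has a
match iff the machine accepts the input \cite[Sect.~8.5]{HU79}. Compose this
with the map from $\Pi$ to $\psi_n$.

\emph{(iii) Conjunctions of Horn clauses built from identities suffice as
matrices.}
Take a new unary function symbol $q$ and a new constant $c_0$, and read $p(t)$
as $q(t) \doteq c_0$. Instead of making $p$ true of $c_i$ alone in $\T$ or
$\M_l$, change the value of $q$ at $c_i$ to $c_0$. Then $q(t) \doteq c_0$ holds
just for $t=c_i$, so the proof of the Main lemma gives $\phi(\bar t_1)$ in the
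three changed structures. The argument of Par.~\ref{par:sound} applies to them
as well. Indeed, the new value $c_0$ is none of the constants considered in
Lemma~\ref{cl:shape}, and $q$ occurs in no $E_l$, table, or plain term.
Finally, (\ref{eq:theta}) is propositionally equivalent to a conjunction of
$5n$ Horn clauses, one for each $c_i$ and each of the five atoms containing
variables. The antecedents of these clauses are variable-free.


\section{Conclusion}

The undecidability of Herbrand skeletons of every fixed size rests on the two
semiformulas (\ref{eq:phi}) and (\ref{eq:theta}). The first says that a table
records a match. The second assigns each of the $n$ disjuncts its own case, so
that the three structures which settle the problem for $n=1$ settle it for all
$n$. Allowing a prover any fixed number of copies of a formula thus leaves the
search for terms undecidable, already for formulas with four quantifiers.


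\end{document}
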